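\documentclass[10pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newenvironment{proof}{\noindent \textbf{Proof.} }{\hfill $\diamond$ \bigskip}

\def\B{{\mathcal B}}
\def\aut{\mathsf{Aut}}
\def\pigr{\Pi^{\mathsf{gr}}_1(\B,b_0)}

\begin{document}

\sf

\title{Universal gradings of Schurian generated categories by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Cibils, Redondo and Solotar proved that a connected Schurian generated category over a field has a universal grading, whose group is the intrinsic fundamental group. We give a short self-contained proof, in which the group is presented directly from the multiplication table of a basis. The isomorphism between the fundamental grading group and the intrinsic one, valid for any connected linear category, is obtained without the Galois theory of coverings.
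\end{abstract}

\section{\sf Introduction}

Let $k$ be a field and let $\B$ be a $k$-category, that is, a small category with $k$-vector spaces of morphisms and bilinear composition. Each connected grading of $\B$ by a group gives a Galois covering, its smash product -- see \cite{CM}. The automorphisms of the fibre functor on these coverings form the intrinsic fundamental group $\Pi_1(\B,b_0)$ of C.~Cibils, M.J.~Redondo and A.~Solotar \cite{ANT,ART}. In contrast with the group of a quiver with relations \cite{gr,MP}, it involves no choice of a presentation of $\B$.

The main theorem of \cite{CRS} concerns Schurian generated categories, those which are generated by their one-dimensional morphism spaces. It states that such a category, if connected, has a universal grading, and that the group of this grading is $\Pi_1(\B,b_0)$. Our purpose is to give a simpler proof. As in \cite{CRS}, the field is arbitrary and there is no finiteness hypothesis.

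The original proof starts from the fundamental grading group, a limit taken over all connected gradings, and gives a degree in this group to every non-zero composite of generators. These composites may be linearly dependent, so an induction using auxiliary gradings is needed to see that the sum of the components is direct. An argument with sums of minimal length shows that homogeneous automorphisms can be replaced by the identity. The grading is then restricted to a subgroup in order to make it connected.

We first extract a basis from the composites. We then take one group generator for each basis element and one relation for each non-zero structure constant, and we kill one chosen walk from $b_0$ to each object. None of the three steps above remains. The sum is direct because it comes from a partition of a basis, automorphisms only have to be evaluated on basis elements, and the grading is connected because each generator is the degree of a closed walk. We also obtain a presentation of $\Pi_1(\B,b_0)$.

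Presentations of this kind are well known in other settings. They define the universal group of a given grading \cite{PZ,EK} and the chain group of H.~Baumg\"artel and F.~Lled\'o \cite{BL}, in the form which M.~M\"uger \cite{mu} attributes to J.~Bernstein; see also \cite{GN} for based rings. The closest construction for $k$-categories is that of \cite{DOC}, where a category with all morphism spaces of dimension at most one is graded by the fundamental group of a CW-complex. We borrow connector walks from \cite{DOC,CRS}, and the elementary observations in Remark \ref{initial} and Lemma \ref{rigid} from \cite{CRS}. No result of these papers is assumed in the proof.

Section \ref{gradings} contains the definitions. In Section \ref{intrinsic} we show that the fundamental grading group of any connected $k$-category is isomorphic to the intrinsic one. The proof in \cite[Section 4]{CRS} relies on the maps induced between automorphism groups of Galois coverings, on their normalization, and on the description of $\Pi_1$ in \cite{PAMS}. We use instead a single path lifting identity, read off from the definition of the smash product. The main theorem is proved in Section \ref{schurian}, and in the last section we apply the presentation to some examples.

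\section{\sf Gradings and the fundamental grading group}\label{gradings}

The notions in this section are those of \cite{CRS}.

\subsection{\sf Walks and connected gradings}

We write ${}_{b'}\B_b$ for the space of morphisms from $b$ to $b'$. A \textbf{walk} is a formal word $w=f_n^{\epsilon_n}\cdot\ldots\cdot f_1^{\epsilon_1}$ in non-zero morphisms, each one traversed forwards ($\epsilon_i=1$) or backwards ($\epsilon_i=-1$), such that each step starts where the previous one ends. We allow the empty walk at each object. Concatenation is denoted $w'\cdot w$ and the reversed walk is $w^{-1}$. From now on $\B$ is \textbf{connected}, meaning that any two objects are joined by a walk, and $b_0$ is a fixed object. By a \textbf{closed walk} we always mean a walk from $b_0$ to $b_0$.

A \textbf{grading} $X$ consists of a \textbf{structural group} $\Gamma(X)$ and decompositions
\[{}_{b'}\B_b=\bigoplus_{s\in\Gamma(X)}X^s{}_{b'}\B_b \qquad\mbox{with}\qquad \left(X^t{}_{b''}\B_{b'}\right)\left(X^s{}_{b'}\B_b\right)\subset X^{ts}{}_{b''}\B_b.\]
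The non-zero elements $f$ of $X^s{}_{b'}\B_b$ are \textbf{homogeneous}, of degree $\deg_Xf=s$. A walk is homogeneous if all its morphisms are, and then we put
\[\deg_Xw=(\deg_Xf_n)^{\epsilon_n}\cdots(\deg_Xf_1)^{\epsilon_1}.\]
We call $X$ \textbf{connected} if, for all $b$ and $b'$, each element of $\Gamma(X)$ is the degree of a homogeneous walk from $b$ to $b'$.

Identities lie in degree $1$. Indeed, let $u$ be the component of degree $1$ of $1_b$. Comparing degrees in $1_bf=f$ gives $uf=f$ for every homogeneous $f$ with target $b$. By linearity this holds for $f=1_b$, so $u=1_b$.

\subsection{\sf Universal gradings}

An \textbf{automorphism} of $\B$ will always be $k$-linear and the identity on objects. It acts on walks term by term.

\begin{defi}\sf
Let $X$ and $Y$ be connected gradings. A group map $\mu:\Gamma(X)\to\Gamma(Y)$ is a \textbf{morphism} $X\to Y$ if some automorphism $J$ sends $X$-homogeneous morphisms to $Y$-homogeneous ones and satisfies
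\begin{equation}\label{morphism}
\mu(\deg_Xw)=\deg_YJ(w)
\end{equation}
for every $X$-homogeneous closed walk $w$. We say that $J$ \textbf{induces} $\mu$; it is not part of the data. A connected grading is \textbf{universal} if it has exactly one morphism to each connected grading.
\end{defi}

Identity maps and composites of morphisms are morphisms.

\begin{defi}\sf
The \textbf{fundamental grading group} $\pigr$ is the group, under pointwise product, of the families $\gamma=(\gamma_X)$ indexed by the connected gradings such that $\gamma_X\in\Gamma(X)$ and $\mu(\gamma_X)=\gamma_Y$ for all morphisms $\mu:X\to Y$.
\end{defi}

\begin{rem}\label{initial}\sf
Let $U$ be universal, with morphisms $\mu_X:U\to X$. Then $\gamma\mapsto\gamma_U$ is an isomorphism $\pigr\to\Gamma(U)$. It is injective since $\gamma_X=\mu_X(\gamma_U)$. Uniqueness gives $\mu_U=\mathrm{id}$ and $\mu\mu_X=\mu_Y$ for each $\mu:X\to Y$, so the family $(\mu_X(s))$ is a preimage of $s$.
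\end{rem}

\section{\sf Comparison with the intrinsic fundamental group}\label{intrinsic}

Let $X$ be a connected grading. The \textbf{smash product} $\B\#X$ has an object $(b,s)$ for each object $b$ of $\B$ and each $s\in\Gamma(X)$. The morphisms from $(b,s)$ to $(b',t)$ are the elements of $X^{t^{-1}s}{}_{b'}\B_b$, composed as in $\B$. The covering $F_X:\B\#X\to\B$ sends $(b,s)$ to $b$ and is the inclusion on each morphism space.

A \textbf{morphism} $F_X\to F_Y$ is a pair $(H,J)$, where $H:\B\#X\to\B\#Y$ is a $k$-functor, $J$ is an automorphism of $\B$ and $F_YH=JF_X$. On objects we have $H(b,s)=(b,H_b(s))$ for certain maps $H_b:\Gamma(X)\to\Gamma(Y)$.

\begin{defi}\sf
The \textbf{fibre functor} $\Phi$ sends $F_X$ to the set $F_X^{-1}(b_0)=\Gamma(X)$ and $(H,J)$ to the map $H_{b_0}$. The \textbf{intrinsic fundamental group} is $\Pi_1(\B,b_0)=\aut\,\Phi$.
\end{defi}

\begin{lem}\label{fibres}
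The maps $H_{b_0}$ which arise from morphisms $F_X\to F_Y$ are exactly the maps $s\mapsto c\,\mu(s)$, where $c\in\Gamma(Y)$ and $\mu:X\to Y$ is a morphism of gradings.
\end{lem}

\begin{proof}
The equality $F_YH=JF_X$ forces $H$ to act as $J$ on morphisms. An $X$-homogeneous $f:b\to b'$ is a morphism from $(b,t\deg_Xf)$ to $(b',t)$ for each $t$. Hence an automorphism $J$ and a family of maps $(H_b)$ define a morphism $F_X\to F_Y$ if and only if, for all such $f$ and $t$, the morphism $J(f)$ is $Y$-homogeneous and
\begin{equation}\label{lifting}
H_b(t\deg_Xf)=H_{b'}(t)\,\deg_YJ(f).
\end{equation}
Since $t$ is arbitrary, this identity is preserved by reversal and concatenation. It then holds with any $X$-homogeneous walk from $b$ to $b'$ in place of $f$.

Given $(H,J)$, put $c=H_{b_0}(1)$ and $\mu(s)=c^{-1}H_{b_0}(s)$. For an $X$-homogeneous closed walk $w$ we obtain $\mu(t\deg_Xw)=\mu(t)\deg_YJ(w)$. The case $t=1$ is \eqref{morphism}. Every $s$ is of the form $\deg_Xw$, so $\mu(ts)=\mu(t)\mu(s)$, and $\mu$ is a morphism of gradings.

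Conversely let $c\in\Gamma(Y)$ and let $\mu$ be induced by $J$. Set
\[H_b(\deg_Xw)=c\,\deg_YJ(w)\]
for each $X$-homogeneous walk $w$ from $b$ to $b_0$. All degrees occur since $X$ is connected. If $w$ and $w'$ have the same degree, then \eqref{morphism} applied to $w'\cdot w^{-1}$ gives $\deg_YJ(w')=\deg_YJ(w)$. So $H_b$ is well defined, and $H_{b_0}(s)=c\,\mu(s)$. To check \eqref{lifting}, choose $w$ of degree $t$ from $b'$ to $b_0$: both sides equal $c\,\deg_YJ(w\cdot f)$.
\end{proof}

\begin{thm}\label{comparison}
For any connected $k$-category, $\pigr\simeq\Pi_1(\B,b_0)$.
\end{thm}

\begin{proof}
By the lemma, an automorphism of $\Phi$ is a family of permutations $\eta_X$ of the sets $\Gamma(X)$ such that
\[\eta_Y(c\,\mu(s))=c\,\mu(\eta_X(s))\]
for all $\mu:X\to Y$, $c$ and $s$. As in \cite{PAMS}, taking $\mu=\mathrm{id}$ and $s=1$ shows that each $\eta_X$ is a right multiplication, say $\eta_X(s)=s\gamma_X^{-1}$. For right multiplications the displayed condition says precisely that $\mu(\gamma_X)=\gamma_Y$. Thus $\gamma\mapsto\eta$ is a bijection from $\pigr$ to $\aut\,\Phi$. It is a group map since $s\delta_X^{-1}\gamma_X^{-1}=s(\gamma_X\delta_X)^{-1}$.
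\end{proof}

\section{\sf Schurian generated categories}\label{schurian}

A morphism $f:b\to b'$ is \textbf{Schurian} if it is a basis of ${}_{b'}\B_b$. The category $\B$ is \textbf{Schurian generated} if no proper $k$-subcategory contains all the Schurian morphisms.

We call a non-zero morphism \textbf{rigid} if it is homogeneous for every grading and is multiplied by a scalar under every automorphism. A \textbf{rigid basis} of $\B$ is the union of one basis of each morphism space, all consisting of rigid morphisms.

\begin{lem}\label{rigid}
A Schurian generated category has a rigid basis.
\end{lem}

\begin{proof}
A one-dimensional morphism space has only one non-zero homogeneous component and is stable under automorphisms, so Schurian morphisms are rigid. Non-zero identities and non-zero composites of rigid morphisms are rigid too. Hence the rigid morphisms span a $k$-subcategory containing the Schurian ones, which must be $\B$. In each morphism space we extract a basis from this spanning set.
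\end{proof}

Let $E$ be a rigid basis. An \textbf{$E$-walk} is a walk whose morphisms belong to $E$. Since $\B$ is connected and each non-zero morphism space meets $E$, we can choose for each object $b$ an $E$-walk $v_b$ from $b_0$ to $b$, with $v_{b_0}$ empty. These are the \textbf{connectors}.

Take a symbol $[e]$ for each $e\in E$, and put $[w]=[e_n]^{\epsilon_n}\cdots[e_1]^{\epsilon_1}$ for an $E$-walk $w=e_n^{\epsilon_n}\cdot\ldots\cdot e_1^{\epsilon_1}$. Let $G$ be the group generated by these symbols with the relations
\begin{align}
[e'']&=[e'][e] &&\mbox{if $e''$ has a non-zero coefficient in the composite $e'e$,}\label{table}\\
[v_b]&=1 &&\mbox{for each object $b$.}\label{connectors}
\end{align}

\begin{thm}\label{main}
Let $\B$ be a connected $k$-category which is Schurian generated, or more generally which has a rigid basis. Then $\B$ has a universal grading $U$, and
\[\Gamma(U)=G\simeq\pigr\simeq\Pi_1(\B,b_0).\]
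\end{thm}

\begin{proof}
Let $U^s{}_{b'}\B_b$ be the span of the basis elements $e:b\to b'$ with $[e]=s$ in $G$. This gives a direct sum decomposition, which is a grading by \eqref{table}. By \eqref{connectors} we have $[e]=[v_{b'}^{-1}\cdot e\cdot v_b]$, so every $s\in G$ equals $[w]$ for some closed $E$-walk $w$. Then $v_{b'}\cdot w\cdot v_b^{-1}$ has degree $s$ for any $b$ and $b'$, hence $U$ is connected.

Let $X$ be a connected grading. Suppose that $\mu:U\to X$ is a morphism, induced by $J$. As $J$ only rescales the elements of $E$, for every closed $E$-walk $w$ we have
\[\mu([w])=\deg_XJ(w)=\deg_Xw.\]
So there is at most one morphism $U\to X$.

To construct one, put $x_b=\deg_Xv_b$, so that $x_{b_0}=1$, and set
\[\mu([e])=x_{b'}^{-1}\,(\deg_Xe)\,x_b\qquad\mbox{for $e:b\to b'$ in $E$.}\]
The basis $E$ is $X$-homogeneous, so each component of $X$ is spanned by the basis elements it contains. Therefore any $e''$ with a non-zero coefficient in $e'e$ has degree $\deg_Xe'\,\deg_Xe$, and $\mu$ respects \eqref{table}. Along a walk the intermediate factors $x_b$ cancel, so the word $[v_b]$ is sent to $x_b^{-1}(\deg_Xv_b)\,x_{b_0}=1$, and $\mu$ respects \eqref{connectors}. We obtain a group map $\mu:G\to\Gamma(X)$.

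A $U$-homogeneous morphism $f:b\to b'$ of degree $s$ is a linear combination of basis elements which all have $X$-degree $x_{b'}\,\mu(s)\,x_b^{-1}$. Hence $f$ is $X$-homogeneous and
\[\mu(\deg_Uf)=x_{b'}^{-1}\,(\deg_Xf)\,x_b.\]
Multiplying along a $U$-homogeneous closed walk $w$ gives $\mu(\deg_Uw)=\deg_Xw$. Thus $\mu$ is a morphism $U\to X$, induced by the identity of $\B$, and $U$ is universal.

The two isomorphisms are given by Remark \ref{initial} and Theorem \ref{comparison}.
\end{proof}

\section{\sf Examples}

In each example the identities belong to $E$. They are trivial in $G$, since \eqref{table} gives $[1_b]=[1_b][1_b]$.

\subsection{\sf Schurian categories}

Assume that all morphism spaces have dimension at most one. Consider the graph whose vertices are the objects and whose edges are the elements of $E$ other than identities, and choose the connectors in a maximal tree. The relations \eqref{connectors} amount to killing the edges of the tree. Each non-zero composite of two edges gives a relation \eqref{table}, which is the boundary of a triangle, or of a bigon if the composite is an endomorphism. So $G$ is the fundamental group of the two-dimensional CW-complex with these cells. This is the description of $\Pi_1(\B,b_0)$ given in \cite{DOC}.

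\subsection{\sf Linearly dependent paths}

Take the quiver with arrows $\alpha_i:x\to y_i$ and $\beta_i:y_i\to z$ for $i=1,2,3$, and the relation $p_1+p_2+p_3=0$, where $p_i=\beta_i\alpha_i$. The resulting category is Schurian generated, and the rigid morphisms $p_i$ span three distinct lines in a plane. Let $E$ consist of the identities, the arrows, $p_1$ and $p_2$. With base object $x$, the connectors $\alpha_i$ and $\beta_1\cdot\alpha_1$ kill the $[\alpha_i]$ and $[\beta_1]$. Then $[p_1]=1$ and $[p_2]=[\beta_2]$, while $\beta_3\alpha_3=-p_1-p_2$ gives $[p_1]=[\beta_3]=[p_2]$. The fundamental group is trivial.

\subsection{\sf A family which is not Schurian generated}

For $q\in k$, let $\B_q$ be given by the arrows $\alpha:x\to y$, $\beta:y\to z$, $\gamma:x\to z$ and $\delta:z\to z'$ with the relation $\delta\gamma=q\,\delta\beta\alpha$. This family is treated in \cite[Section 6.1]{CRS} by a separate study of its gradings. It also falls under Theorem \ref{main}.

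Indeed, $\rho=\gamma-q\beta\alpha$ spans the kernel of the map $f\mapsto\delta f$ on the space of morphisms from $x$ to $z$. Since $\delta$ is rigid, this kernel is a graded subspace for every grading and is stable under every automorphism. So $\rho$ is rigid, and the identities together with
\[\alpha,\quad\beta,\quad\delta,\quad\beta\alpha,\quad\delta\beta,\quad\delta\beta\alpha,\quad\rho\]
form a rigid basis. With the connectors $\alpha$, $\beta\cdot\alpha$ and $\delta\cdot\beta\cdot\alpha$, all generators other than $[\rho]$ become trivial. As $\delta\rho=0$, no relation on $[\rho]$ remains, and $\Pi_1(\B_q,x)$ is infinite cyclic.

\end{document}
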